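# Superrigidity for actions of higher-rank lattices on right-angled Artin groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wade proved that a homomorphism from an irreducible higher-rank lattice to $\mathrm{Out}(A_\Gamma)$ has finite image if the real rank is at least the SL-dimension of $\Gamma$. We remove the hypothesis relating the rank to $\Gamma$ and describe the homomorphisms with infinite image. On the subgroup acting trivially on $H_1(A_\Gamma;\mathbb Z/3)$, every homomorphism is rationally conjugate to a linear action on the cliques formed by vertices with equal stars. We also characterise the finitely generated groups that have this rigidity property.

## 1. Introduction

Let $\Gamma$ be a finite simple graph and $A=A_\Gamma$ its right-angled Artin group. We identify sets of vertices with full subgraphs. A *block* is a maximal set of vertices with the same star. A block $B$ is a clique, and every automorphism of the free abelian group $A_B$ extends to $A$ by fixing the other generators. Thus
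$$L=\prod_{B\text{ a block}}\mathrm{SL}(A_B)$$
is a subgroup of both $\mathrm{Aut}(A)$ and $\mathrm{Out}(A)$. The SL-dimension $d_{SL}(\Gamma)$ is the largest size of a block.

A *higher-rank lattice* means an irreducible lattice in a connected semisimple Lie group $\mathbf G$ with finite centre, no compact factors and real rank at least 2.

### Previous results

Bridson and Wade [BW] proved that every homomorphism from a higher-rank lattice to $\mathrm{Out}(F_n)$ has finite image. Wade [Wa, Theorem 7.6] proved the same for $\mathrm{Out}(A_\Gamma)$, provided that $\operatorname{rank}_{\mathbb R}\mathbf G\ge d_{SL}(\Gamma)$.

Guirardel and Horbez [GH1] proved finite-image theorems for lattices in products of higher-rank simple groups over local fields. Under suitable hypotheses, their targets include outer automorphism groups of free products, relatively hyperbolic groups and right-angled Artin groups. Guirardel, Horbez and Lécureux [GHL] proved a cocycle version for outer automorphism groups of torsion-free hyperbolic groups. Lei [Lei, Theorem 13.4] proved an analogue of Wade's theorem for a class of Bestvina–Brady groups, again under a rank bound.

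All these results conclude that the image is finite. The subgroup $L$ shows that Wade's bound cannot be lowered. To my knowledge, the homomorphisms that exist below this bound have not been described for general $\Gamma$. We show that they all come from $L$.

### New results

Say that a group $\Lambda$ has *property* (R) if it is finitely generated and every finite-index subgroup $\Lambda'$ satisfies:

* **(R1)** for every $n$, every homomorphism $\Lambda'\to\mathrm{Out}(F_n)$ has finite image;
* **(R2)** for every $n$ and every representation $\Lambda'\to\mathrm{GL}_n(\mathbb Z)$, we have $H^1(\Lambda';\mathbb Q^n)=0$.

Higher-rank lattices have (R). Condition (R1) is [BW, Corollary B]. For (R2), the image of any finite-dimensional real representation has semisimple Zariski closure ([Ma, IX.6.15]; see [Wa, Theorem 7.4]). So all such representations are completely reducible.

For a vertex $v$ and an integer $N\ge1$, put
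$$h(v)=\#\{u\ne v:\operatorname{st}(u)\subseteq\operatorname{st}(v)\},\qquad \delta_N(v)=v^{N^{h(v)}}.$$
This defines an injective endomorphism $\delta_N$ of $A$. The vertices with $h(v)>0$ are the twist-dominant vertices of [BCV].

For $\mathbb K=\mathbb Q$ or $\mathbb R$, let $A^{\mathbb K}\supseteq A$ be the graph product over $\Gamma$ with vertex group $\mathbb K$ where $h(v)>0$, and $\mathbb Z$ elsewhere. Then $\delta_N$ extends to an automorphism of $A^{\mathbb K}$. There are natural embeddings $\mathrm{Aut}(A)\le\mathrm{Aut}(A^{\mathbb K})$ and $\mathrm{Out}(A)\le\mathrm{Out}(A^{\mathbb K})$ (Lemma 6.1).

Given $f:\Lambda\to\mathrm{Out}(A)$, let $\Lambda_0$ be the kernel of the action of $\Lambda$ on $H_1(A;\mathbb Z/3)$. For each block with $|B|\ge2$, take the $B\times B$ submatrix of the action of $f(\lambda)$ on $H_1(A)$. These submatrices define a homomorphism $\rho:\Lambda_0\to L$ (see §6), which we call the *linear part* of $f$.

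**Theorem A.** *Let $\Lambda$ be a higher-rank lattice, or any group with* (R). *Let $\Gamma$ be any finite graph and $f:\Lambda\to\mathrm{Out}(A_\Gamma)$ any homomorphism. There are $N\ge1$ and $\psi\in\mathrm{Aut}(A)$ such that $\iota=\psi\circ\delta_N$ satisfies*
$$\iota\circ f(\lambda)=\rho(\lambda)\circ\iota\qquad\text{for all }\lambda\in\Lambda_0,$$
*up to inner automorphisms. In particular, $f|_{\Lambda_0}$ is conjugate in $\mathrm{Out}(A^{\mathbb Q})$ to its linear part.*

*The same holds for homomorphisms to $\mathrm{Aut}(A)$, with exact equality and conjugacy in $\mathrm{Aut}(A^{\mathbb Q})$.*

Passing to a finite-index subgroup is necessary, because finite quotients of $\Lambda$ act on free groups. Rational conjugacy cannot be replaced by conjugacy in $\mathrm{Out}(A)$ (Example 7.1). The hypothesis on $\Lambda$ is also optimal.

**Theorem B.** *A finitely generated group $\Lambda$ has* (R) *if and only if the following holds. For every $\Gamma$, every homomorphism from a finite-index subgroup of $\Lambda$ to $\mathrm{Out}(A_\Gamma)$ is, on a further finite-index subgroup, conjugate into $L$ in $\mathrm{Out}(A_\Gamma^{\mathbb Q})$.*

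**Corollary C.** *Let $\Lambda\le\mathbf G$ be a higher-rank lattice and $f:\Lambda\to\mathrm{Out}(A)$ a homomorphism.*

1. *Suppose $\mathbf G$ is linear and algebraically simply connected. There are a continuous homomorphism $\hat\rho:\mathbf G\to\prod_{|B|\ge2}\mathrm{GL}_{|B|}(\mathbb R)\le\mathrm{Out}(A^{\mathbb R})$ and a compact subgroup $C$ of this product, centralising $\hat\rho(\mathbf G)$, such that $\iota f(\lambda)\iota^{-1}\in\hat\rho(\lambda)C$ on a finite-index subgroup. For finite-index subgroups of $\mathrm{SL}_n(\mathbb Z)$, $n\ge3$, one can take $C=1$.*
2. *Let $\|g\|$ denote conjugacy length in $A$. For every $\lambda\in\Lambda$, the growth rate $\sup_{g\in A}\limsup_n\|f(\lambda)^n(g)\|^{1/n}$ equals the spectral radius of $f(\lambda)$ on $H_1(A)$.*

Wade's theorem is a special case of Theorem A. If $\operatorname{rank}_{\mathbb R}\mathbf G\ge d_{SL}(\Gamma)$, then $\rho$ has finite image by Margulis superrigidity [Wa, Proposition 7.3], and hence so does $f$.

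### Method

The induction is modelled on the decomposition of relative automorphism groups by Day and Wade [DW]. We make that decomposition compatible with $L$, and use $\delta_N$ to kill the cohomology classes that obstruct conjugacy at each stage.

For free products we look for an invariant free factor, as in [GH1]. We find it by combining the subgroup alternative of [GH2] with the fact, proved in §4, that train tracks survive in suitable virtually free quotients. Such quotients were used to study outer automorphisms by Minasyan and Osin [MO].

## 2. Relative groups and dilations

### 2.1 Results of Day and Wade

Let $\Theta$ be a finite graph. The *standard generators* of $\mathrm{Aut}^0(A_\Theta)$ are the following automorphisms. Each fixes the vertices not mentioned, and in each case $x$ is called the *multiplier*.

* The inversion $\epsilon_x:x\mapsto x^{-1}$.
* The transvection $\tau_{u,x}:u\mapsto ux$, where $u\ne x$ and $\operatorname{lk}_\Theta(u)\subseteq\operatorname{st}_\Theta(x)$.
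* The partial conjugation $\chi_{x,C}:c\mapsto xcx^{-1}$ for $c\in C$, where $C$ is a union of components of $\Theta-\operatorname{st}_\Theta(x)$.

We use the same names for their outer classes, which generate $\mathrm{Out}^0(A_\Theta)$. By Laurence's theorem [La], every automorphism is a graph symmetry composed with an element of $\mathrm{Aut}^0(A_\Theta)$.

An outer automorphism *preserves* $\Delta\subseteq\Theta$ if some representative maps $A_\Delta$ onto itself. It *acts trivially* on $\Delta$ if some representative is the identity on $A_\Delta$. For families $\mathcal G,\mathcal H$ of subsets of $\Theta$, the *relative group* $O(\mathcal G,\mathcal H)$ consists of the elements of $\mathrm{Out}^0(A_\Theta)$ that preserve each member of $\mathcal G$ and act trivially on each member of $\mathcal H$. We use four facts.

* **(DW1)** [DW, Theorem D] A relative group is generated by the standard generators that it contains.
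* **(DW2)** [DW, Theorem E] If a relative group preserves $\Delta$, then the image and the kernel of its restriction homomorphism $R_\Delta$ to $\mathrm{Out}(A_\Delta)$ are relative groups.
* **(DW3)** [DW, Lemma 2.2] The generators $\epsilon_u$ and $\tau_{u,x}$ act trivially on $\Delta$ if and only if $u\notin\Delta$. The generator $\chi_{x,C}$ acts trivially on $\Delta$ if and only if $\Delta-\operatorname{st}_\Theta(x)$ is contained in $C$ or disjoint from $C$. A standard generator preserves $\Delta$ if and only if it acts trivially on $\Delta$ or its multiplier lies in $\Delta$.
* **(DW4)** [DW, Proposition 3.3] An outer automorphism lies in $\mathrm{Out}^0(A_\Theta)$ if and only if it preserves each set $U_\Theta(u)=\{v\in\Theta:\operatorname{lk}_\Theta(u)\subseteq\operatorname{st}_\Theta(v)\}$.

### 2.2 Dilations

From now on, blocks, the function $h$, and links and stars without subscripts always refer to $\Gamma$. So does the standard preorder, in which $u\le v$ means $\operatorname{lk}(u)\subseteq\operatorname{st}(v)$.

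A *block set* is a union of blocks. Stars are block sets. The function $h$ is constant on blocks, and if $h(v)=0$ then $\{v\}$ is a block.

**Lemma 2.1.** *Suppose $u\le v$. If $h(u)>0$, then $\operatorname{st}(u)\subseteq\operatorname{st}(v)$. In all cases $h(u)\le h(v)$, and equality implies that $h(u)=h(v)=0$ or that $u,v$ lie in the same block.*

*Proof.* Suppose $w\ne u$ and $\operatorname{st}(w)\subseteq\operatorname{st}(u)$. Then $w\in\operatorname{lk}(u)\subseteq\operatorname{st}(v)$, so $v\in\operatorname{st}(w)\subseteq\operatorname{st}(u)$. Hence $u\in\operatorname{st}(v)$, which proves the first assertion. The second follows because $h(v)+1$ counts the vertices whose stars lie in $\operatorname{st}(v)$. ∎

Let $\Theta$ be a block set, and put $L_\Theta=\prod_{B\subseteq\Theta}\mathrm{SL}(A_B)$. Right-angled Artin groups have unique roots. So for $\phi\in\mathrm{Aut}(A_\Theta)$ there is at most one automorphism $\sigma_N(\phi)$ of $A_\Theta$ with
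$$\sigma_N(\phi)\circ\delta_N=\delta_N\circ\phi .$$
The automorphisms for which $\sigma_N(\phi)$ exists form a subgroup, on which $\sigma_N$ is a homomorphism. It fixes inversions and the elements of $L_\Theta$, and
$$\sigma_N(\mathrm{ad}_g)=\mathrm{ad}_{\delta_N(g)},\qquad \sigma_N(\chi_{x,C})=\chi_{x,C}^{\,N^{h(x)}},\qquad \sigma_N(\tau_{u,x})=\tau_{u,x}^{\,N^{h(x)-h(u)}}\quad\text{if }u\le x. \tag{1}$$
The last formula holds because, by Lemma 2.1, either $h(u)=0$ or $u$ and $x$ commute. The first formula shows that $\sigma_N$ descends to outer classes. Also $\sigma_M\sigma_N=\sigma_{MN}$.

Each $A_\Delta$ is a retract, so it is closed under taking roots. Thus if $\phi(A_\Delta)=A_\Delta$, the same holds for $\sigma_N(\phi)$. By uniqueness, $\sigma_N$ commutes with restriction homomorphisms and with passage to the quotient by the centre.

Call $h(x)$ the *weight* of $\chi_{x,C}$, and $h(x)-h(u)$ the weight of $\tau_{u,x}$. We will use the following observation.

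> **(W)** A partial conjugation of weight zero commutes with $L_\Theta$. So does a transvection $\tau_{u,x}$ of weight zero, if $u\le x$ and $u,x$ lie in different blocks.

Indeed, in the first case $\{x\}$ is a block and $C$ is a block set. In the second case $\{u\}$ and $\{x\}$ are blocks, by Lemma 2.1.

### 2.3 Admissible groups

Call an element of $\mathrm{Out}(A_\Theta)$ *triangular* if, on $H_1(A_\Theta)$, it sends each $u\in\Theta$ into the span of $\{v\in\Theta:u\le v\}$. Call $O\le\mathrm{Out}^0(A_\Theta)$ *admissible* if it is a relative group, consists of triangular elements, and is normalised by $L_\Theta$.

For example, $\mathrm{Out}^0(A_\Gamma)$ is admissible. If $O$ is admissible, then (DW1) and (1) show that $\sigma_N$ is an endomorphism of $OL_\Theta$ with $\sigma_N(O)\subseteq O$.

**Lemma 2.2.** *Every admissible group can be written as $O(\mathcal G',\mathcal H')$, where $\mathcal G'$ and $\mathcal H'$ consist of block sets.*

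*Proof.* Let $O=O(\mathcal G,\mathcal H)$ be admissible. Write $\overline\Delta$ for the union of the blocks meeting $\Delta$, and let $\Sigma$ be the group of permutations of $\Theta$ preserving each block.

Up to inverting generators, each $\gamma\in\Sigma$ is realised by an element of $L_\Theta$. So if $O$ preserves $\Delta$, or acts trivially on it, then the same holds for $\gamma\Delta$. By (DW3), a standard generator that acts trivially on every $\gamma\Delta$ acts trivially on $\overline\Delta$. Using (DW1) and (DW3), we deduce:

* $O$ acts trivially on $\overline H$ for each $H\in\mathcal H$;
* if $O$ preserves $\Delta$, then it preserves $\overline\Delta$.

The same two facts show that intersections of $O$-invariant sets are invariant. If $\Delta$ is invariant and $B\subseteq\Theta$ is a block not contained in $\Delta$, then $\Delta-B=\bigcap_{\gamma\in\mathrm{Sym}(B)}\gamma\Delta$. Hence $\overline\Delta-B$ is invariant.

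Let $\mathcal G'$ consist of all $O$-invariant block sets, and let $\mathcal H'=\{\overline H:H\in\mathcal H\}$. Then $O\subseteq O(\mathcal G',\mathcal H')$.

For the converse, let $s$ be a standard generator in $O(\mathcal G',\mathcal H')$, with multiplier $x$ in the block $B$. It acts trivially on the members of $\mathcal H$. We must show that it preserves each $\Delta\in\mathcal G$, and we may assume $x\notin\Delta$. Since $s$ preserves $\overline\Delta-B$, which omits $x$, it acts trivially on $\Delta-B$. As $B\subseteq\operatorname{st}(x)$, it then acts trivially on $\Delta$, unless $s=\tau_{u,x}$ with $u\in\Delta\cap B$.

In that case $u$ lies in no member of $\mathcal H$, so $\epsilon_u\in O$. Also $s\in L_\Theta$, so $s\epsilon_us^{-1}\in O$. This element sends $u$ to $u^{-1}x^{-2}$ and so does not preserve $\Delta$, a contradiction. ∎

## 3. Two lemmas on cocycles

In this section $\Lambda$ has (R), $\Theta$ is a block set, and $\rho:\Lambda\to L_\Theta$ is any homomorphism.

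If $L_\Theta$ acts on a group $M$, a *cocycle* is a map $c:\Lambda\to M$ such that $\lambda\mapsto c(\lambda)\rho(\lambda)$ is a homomorphism to $M\rtimes L_\Theta$. It is a *coboundary* if this homomorphism is conjugate to $\rho$ by an element of $M$.

**Lemma 3.1.** *Let $M$ be an abelian group with an $L_\Theta$-action and equivariant endomorphisms $\sigma_N$, $N\ge1$. Suppose $M$ has a finite generating set, each member $m_i$ of which is fixed by $L_\Theta$ or satisfies $\sigma_N(m_i)\in NM$ for all $N$. Then for every cocycle $c:\Lambda\to M$, some $\sigma_N\circ c$ is a coboundary on a finite-index subgroup.*

*Proof.* By (R2) there are $N\ge1$ and $m=\sum a_im_i\in M$ such that $Nc(\lambda)\equiv m-\rho(\lambda)m$ modulo torsion, for all $\lambda$. We may omit the fixed generators from the sum. Then $\sigma_N(m)=Nm'$ for some $m'\in M$. The cocycle
$$\lambda\mapsto\sigma_N(c(\lambda))-(m'-\rho(\lambda)m')$$
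takes values in the finite torsion subgroup of $M$. It therefore vanishes on a finite-index subgroup. ∎

**Lemma 3.2.** *Let $\Delta\subseteq\Theta$ be a block set. For every cocycle $c:\Lambda\to A_\Delta$, some $\delta_N\circ c$ is a coboundary on a finite-index subgroup.*

*Proof.* The map $\delta_N$ is $L_\Theta$-equivariant. We use induction on $|\Delta|$. If $\Delta$ is a clique, apply Lemma 3.1 to $\delta_N$, with the vertices as generators.

Otherwise choose $v\in\Delta$ with $\Delta\not\subseteq\operatorname{st}(v)$, and let $B$ be its block. Put
$$\Delta_1=\Delta-B,\qquad \Delta_2=\Delta\cap\operatorname{st}(v),\qquad \Delta_0=\Delta_1\cap\Delta_2 .$$
These are block sets properly contained in $\Delta$. With $P_i=A_{\Delta_i}\rtimes L_\Theta$ we have
$$A_\Delta\rtimes L_\Theta=P_1*_{P_0}P_2 .$$
We claim that each $f(\lambda)=c(\lambda)\rho(\lambda)$ is elliptic in the Bass–Serre tree.

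If not, some $f(\lambda)$ is conjugate to a product $p_1\cdots p_{2n}$, $n\ge1$, whose factors lie alternately in $P_1-P_0$ and $P_2-P_0$. Write $p_j=a_j\ell_j$ with $a_j\in A_\Delta-A_{\Delta_0}$ and $\ell_j\in L_\Theta$. Let $r:A_\Delta\to A_{\Delta_0}$ be the standard retraction. By residual finiteness, there is a fully invariant finite-index subgroup $W\le A_\Delta$ containing none of the elements $a_j^{-1}r(a_j)$.

Let $Q_i$ be the image of $A_{\Delta_i}$ in $Q=A_\Delta/W$, and let $\bar L$ be the image of $L_\Theta$ in $\mathrm{Aut}(Q)$. Since $r$ descends to $Q$, no $a_j$ maps into $Q_0$. So $f(\lambda)$ has infinite order in the virtually free quotient
$$(Q_1\rtimes\bar L)*_{Q_0\rtimes\bar L}(Q_2\rtimes\bar L).$$
A finite-index subgroup of $\Lambda$ then maps onto $\mathbb Z$, contrary to (R2). This proves the claim.

As $\Lambda$ is finitely generated, $f(\Lambda)$ fixes a vertex [Se, I.6.5]. The group $A_\Delta$ is transitive on the vertices of each type. So after conjugating $f$ by an element of $A_\Delta$, the cocycle takes values in $A_{\Delta_1}$ or in $A_{\Delta_2}$. Now apply the induction hypothesis. ∎

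## 4. Free products

Let $G=G_1*\dots*G_k*F_r$, where the $G_i$ are nontrivial and finitely generated and $k+r\ge3$. Let $\mathrm{Out}(G,\mathcal F)$ be the group of outer automorphisms preserving the conjugacy class of each $G_i$.

A *proper free factor* is a subgroup $H$ such that $G=H*H'$, each $G_i$ is conjugate into $H$ or $H'$, and $H$ is neither trivial, nor conjugate to some $G_i$, nor equal to $G$. An element of $\mathrm{Out}(G,\mathcal F)$ is *fully irreducible* if no nonzero power preserves the conjugacy class of a proper free factor.

A *Grushko tree* is a minimal simplicial $G$-tree with trivial edge stabilisers, whose nontrivial vertex stabilisers are the conjugates of the $G_i$. It has finitely many orbits of edges. We use two known results.

* **Subgroup alternative** [GH2, Theorem 1]. A finitely generated subgroup of $\mathrm{Out}(G,\mathcal F)$ either contains a fully irreducible element or virtually preserves the conjugacy class of a proper free factor.
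* **Train tracks** ([FM, §8], [Ly, Theorem 1]; see also [DL, §1.3] for expansion). If $[\phi]$ is fully irreducible, there are a Grushko tree $T$ and a map $\beta:T\to T$ that takes vertices to vertices and satisfies $\beta(gp)=\phi(g)\beta(p)$, with the following property. For every edge $e$, all iterates $\beta^n$ are injective on $e$, and the length of $\beta^n(e)$ tends to infinity.

**Lemma 4.1.** *Suppose the $G_i$ are residually finite and $[\phi]$ is fully irreducible. There are proper characteristic finite-index subgroups $W_i<G_i$ such that $[\phi]$ induces an outer automorphism of infinite order of*
$$\bar G=G_1/W_1*\dots*G_k/W_k*F_r .$$

*Proof.* Take $T$ and $\beta$ as above, and give every edge length 1. A *turn* is a pair of oriented edges with a common initial vertex. Let $D$ send each oriented edge $d$ to the first edge of $\beta(d)$. Then $D$ acts on turns, and $D(gd)=\phi(g)D(d)$.

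Let $\Upsilon$ be the set of turns crossed by the paths $\beta^n(e)$, over all edges $e$ and all $n\ge1$. It is invariant under $G$ and $D$, and each of its turns consists of two distinct edges. Let $\Upsilon_0$ be the finite set of turns crossed by the paths $\beta(e)$, as $e$ runs over orbit representatives. By induction on $n$, every turn in $\Upsilon$ is a translate of some $D^j(t)$ with $t\in\Upsilon_0$ and $j\ge0$.

Let $t\in\Upsilon_0$. If some $D^j(t)$ consists of two edges in one $G$-orbit, take the least such $j$ and write $D^j(t)=\{d,g_td\}$. The element $g_t$ is nontrivial and fixes a vertex, so it is conjugate into some $G_i$. All later iterates have the form
$$D^{j+m}(t)=\{d',\phi^m(g_t)d'\}.$$

There are finitely many elements $g_t$. So we can choose the $W_i$ such that the normal closure $W$ of $\bigcup W_i$ contains none of them. Since $\phi(W)=W$, no $\phi^m(g_t)$ lies in $W$. As $G$ acts freely on edges, no turn of $\Upsilon$ has both its edges in one $W$-orbit.

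The group $W$ is generated by elliptic elements, so $\bar T=W\backslash T$ is a tree, on which $\bar G=G/W$ acts. We have shown that a path in $T$ crossing only turns of $\Upsilon$ projects to a geodesic in $\bar T$.

For large $n$, the path $\beta^n(e)$ crosses an oriented edge $d$ and later a translate $gd$. Let $\alpha$ be the subpath from the initial vertex of $d$ to that of $gd$. The line $\bigcup_{j\in\mathbb Z}g^j\alpha$ crosses only turns of $\Upsilon$, and so does its image under each $\beta^m$. Hence the translation length of $\phi^m(g)$ on $\bar T$ is the length of $\beta^m(\alpha)$, which tends to infinity. The conjugacy class of the image of $g$ in $\bar G$ therefore has infinite orbit. ∎

**Proposition 4.2.** *Suppose the $G_i$ are residually finite and $\Lambda$ has* (R). *For every homomorphism $\Lambda\to\mathrm{Out}(G,\mathcal F)$, a finite-index subgroup of $\Lambda$ preserves the conjugacy class of a proper free factor.*

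*Proof.* Otherwise the image contains a fully irreducible element. Take $\bar G$ from Lemma 4.1. Since the $W_i$ are characteristic, there is a homomorphism $\mathrm{Out}(G,\mathcal F)\to\mathrm{Out}(\bar G)$, and $\Lambda$ has infinite image in $\mathrm{Out}(\bar G)$.

The group $\bar G$ is finitely generated and virtually free, and it is a free product of at least three nontrivial groups. So it has a characteristic free subgroup $E$ of finite index, and $E$ has trivial centraliser. Restriction embeds $\mathrm{Aut}(\bar G)/\mathrm{ad}(E)$ in the virtually torsion-free group $\mathrm{Out}(E)$. Moreover, $\mathrm{Aut}(\bar G)/\mathrm{ad}(E)$ maps onto $\mathrm{Out}(\bar G)$ with finite kernel. Thus a finite-index subgroup of $\mathrm{Out}(\bar G)$ embeds in $\mathrm{Out}(E)$. This contradicts (R1). ∎

## 5. The induction

Let $O\le\mathrm{Out}^0(A_\Theta)$ be admissible and let $f:\Lambda\to OL_\Theta$ be a homomorphism. To *move* $f$ is to replace it by the restriction to a finite-index subgroup of
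$$\lambda\mapsto\Psi\,\sigma_N(f(\lambda))\,\Psi^{-1},\qquad\Psi\in O,\ N\ge1 .$$
A composite of moves is a move, and property (R) passes to finite-index subgroups.

**Proposition 5.1.** *If $\Lambda$ has* (R), *then $f$ can be moved into $L_\Theta$.*

*Proof.* For each $\Theta$ there are only finitely many relative groups. We use induction on $|\Theta|$ and then, for fixed $\Theta$, on $O$ ordered by inclusion. We may assume $O\ne1$. By Lemma 2.2, write $O=O(\mathcal G,\mathcal H)$ with families of block sets. Let $\mathcal I$ be the set of $O$-invariant block sets properly contained in $\Theta$.

**Step 1: $O$ acts nontrivially on some $\Delta\in\mathcal I$.**

By (DW2), the groups $R_\Delta(O)$ and $K=\ker(R_\Delta|_O)$ are relative groups. They are triangular and are normalised by $L_\Delta$ and $L_\Theta$ respectively, so they are admissible. Also $K\ne O$.

By induction, $R_\Delta\circ f$ can be moved into $L_\Delta$. This move lifts to a move of $f$, so we may assume $R_\Delta f(\Lambda)\subseteq L_\Delta$.

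Write $f(\lambda)=o\ell$ with $o\in O$ and $\ell\in L_\Theta$. Then $\ell'=R_\Delta(o)$ lies in $L_\Delta$, which we regard as a subgroup of $L_\Theta$. We claim that $\ell'\in O$. It preserves all block sets. If a block $B$ lies in $\Delta\cap H$ with $H\in\mathcal H$, then $o$ is the identity on $H_1(A_B)$, so $\ell'$ is the identity on $A_B$. Thus $\ell'$ acts trivially on each $H\in\mathcal H$, which proves the claim.

Hence $f(\lambda)=(o\ell'^{-1})(\ell'\ell)\in KL_\Theta$ for every $\lambda$, and we apply the induction hypothesis to $K$.

**Step 2: $O$ acts trivially on every member of $\mathcal I$.**

Now $O=O(\emptyset,\mathcal I)$. Put
$$X=\Theta-\bigcup\mathcal I,\qquad Z=\{z\in\Theta:\Theta\subseteq\operatorname{st}(z)\}.$$
Both are block sets, and $A_Z$ is the centre of $A_\Theta$. By (DW3), a generator $\epsilon_u$ or $\tau_{u,x}$ lies in $O$ exactly when $u\in X$.

For $u\in X$, the set $U_\Theta(u)$ of (DW4) is an invariant block set containing $u$, so it equals $\Theta$. Thus $\tau_{u,v}\in O$ for all $v\in\Theta-\{u\}$. Triangularity gives
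$$u\le v\qquad\text{for all }u\in X,\ v\in\Theta. \tag{2}$$

**Case A: $Z=\Theta$.** Here $O$ is the group of automorphisms of the free abelian group $A_\Theta$ that fix $\Theta-X$ pointwise. The vertices of $X$ are pairwise adjacent, so by (2) they have equal stars. Thus $X$ is a block.

We have $O=M\rtimes\mathrm{GL}(A_X)$, where $M$ is the abelian group generated by the $\tau_{u,x}$ with $u\in X$ and $x\in\Theta-X$. After passing to a finite-index subgroup, $f$ takes values in $M\rtimes L_\Theta$. By (1) and (W), Lemma 3.1 applies, and it moves $f$ into $L_\Theta$.

**Case B: $\emptyset\ne Z\ne\Theta$.** Then $Z\in\mathcal I$. Put $\Theta'=\Theta-Z$, so that $A_\Theta=A_{\Theta'}\times A_Z$. Let $q:\mathrm{Out}(A_\Theta)\to\mathrm{Out}(A_{\Theta'})$ be induced by the quotient by the centre. Let $j$ be its section that extends automorphisms by the identity on $A_Z$. Both maps send standard generators to standard generators or to 1.

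Put $O'=O(\emptyset,\{\Delta-Z:\Delta\in\mathcal I\})\le\mathrm{Out}^0(A_{\Theta'})$. Then $q(O)\subseteq O'$ and $j(O')\subseteq O$. So $q(O)=O'$, and $O'$ is admissible.

By induction we can move $f$ so that $qf(\Lambda)\subseteq L_{\Theta'}$. If $f(\lambda)=o\ell$ with $o\in O$ and $\ell\in L_\Theta$, then $jq(o)\in O\cap L_\Theta$. So $f(\Lambda)\subseteq ML_\Theta$, where $M=\ker(q|_O)$.

An element of $M$ has a representative that fixes $A_Z$ and sends each $a\in A_{\Theta'}$ to $a\theta(a)$, for a homomorphism $\theta:A_{\Theta'}\to A_Z$. The action on homology shows that $\theta$ vanishes on $\Theta'-X$. Hence $M$ is the abelian group generated by the $\tau_{u,z}$ with $u\in X$ and $z\in Z$, and $ML_\Theta=M\rtimes L_\Theta$. Again (1), (W) and Lemma 3.1 apply.

**In the remaining cases $Z=\emptyset$.** By (2), the vertices of $X$ are isolated in $\Theta$. Call two vertices of $\Theta-X$ *linked* if they are adjacent or lie in a common member of $\mathcal I$. Let $\Theta_1,\dots,\Theta_k$ be the classes of the equivalence relation that this generates. They are block sets, and with $G_i=A_{\Theta_i}$ we have
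$$A_\Theta=G_1*\dots*G_k*F(X).$$
By (DW3),
$$\text{if }\chi_{x,C}\in O\text{ and }y,y'\notin\operatorname{st}(x)\text{ are linked, then }\ y\in C\iff y'\in C. \tag{3}$$

**Case C: $k=1$ and $X=\emptyset$.** Here $O$ is generated by partial conjugations, so $O\cap L_\Theta=1$. We show that $O$ is abelian. Then (1), (W) and Lemma 3.1 finish this case.

Let $\chi_{x,C},\chi_{y,D}\in O$. They commute if $y\in\operatorname{st}(x)$, so suppose $y\notin\operatorname{st}(x)$. Replacing $C$ by its complement in $\Theta-\operatorname{st}(x)$ inverts the outer class. So we may assume $y\notin C$, and similarly $x\notin D$. If $C\cap D=\emptyset$, the two automorphisms commute.

Suppose $C\cap D\ne\emptyset$. Since $k=1$, there are linked vertices $w\in C\cap D$ and $p\notin C\cap D$. By symmetry assume $p\notin C$. Then $p\in\operatorname{st}(x)$ by (3). If $p\notin\operatorname{st}(y)$, then (3) gives first $p\in D$ and then $x\in D$, which is false. So $p\in\operatorname{st}(x)\cap\operatorname{st}(y)$.

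Let $B_p$ and $B_w$ be the blocks of $p$ and $w$. They are distinct, because $w\notin\operatorname{st}(x)$. Consider the block set
$$\Delta=\big((\operatorname{st}(p)\cap\Theta)-B_p\big)\cup B_w .$$
It omits $p$. It contains $x$ and $y$, because these are distinct non-adjacent vertices of $\operatorname{st}(p)$ and so lie outside $B_p$.

We check that $\Delta$ is invariant. Let $\chi_{z,E}\in O$ with $z\notin\Delta$.

* If $z\in B_p$, then $\Delta-\operatorname{st}(z)$ lies in the clique $B_w$.
* Otherwise $p\notin\operatorname{st}(z)$. Every vertex of $\Delta$ is linked to $p$, so by (3) the set $\Delta-\operatorname{st}(z)$ lies in $E$ if $p\in E$ and misses $E$ if $p\notin E$.

In both cases $\chi_{z,E}$ acts trivially on $\Delta$. Thus $\Delta\in\mathcal I$. But $\chi_{x,C}$ acts nontrivially on $\Delta$, since $w\in C$ and $y\notin C\cup\operatorname{st}(x)$. This contradiction shows that $O$ is abelian.

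**Case D: $k+|X|\ge2$.** This is the only case left, since $Z=\emptyset$ excludes a single vertex. By (DW1), (DW3) and (3), each $\Theta_i$ is invariant, and so belongs to $\mathcal I$. Each nonempty member of $\mathcal I$ lies in some $\Theta_i$. Hence $O=O(\emptyset,\{\Theta_1,\dots,\Theta_k\})$.

Each set $U_\Theta(u)$ either equals $\Theta$, if $u$ is isolated, or lies in the connected component of $u$ and hence in some $\Theta_i$. So by (DW4), $O$ contains *every* outer automorphism that acts trivially on all the $\Theta_i$.

There are four subcases. Write $\Theta_i'$ for the block set obtained from $\Theta_i$ by deleting the vertices that are central in $G_i$, so that $G_i=A_{\Theta_i'}\times Z(G_i)$.

*(D1) $k=0$.* Then $A_\Theta$ is free, and $f$ has finite image by (R1).

*(D2) $k\ge1$ and $k+|X|\ge3$.* By Proposition 4.2, we may assume that $f(\Lambda)$ preserves the conjugacy class of a proper free factor $H$. Write $A_\Theta=H*H'$, with each $G_i$ conjugate into $H$ or $H'$.

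By the Kurosh theorem, each of $H$ and $H'$ is the free product of a free group and conjugates of some of the $G_i$. Each index $i$ occurs exactly once overall. Killing the $G_i$ shows that the two free ranks add up to $|X|$. So there is an automorphism that acts by a conjugation on each $G_i$ and takes $H$ to $A_\Delta$, where $\Delta$ is the union of some of the $\Theta_i$ and a subset of $X$. Its outer class lies in $O$. After conjugating $f$ by it, $f(\Lambda)$ preserves $\Delta$.

Since $L_\Theta$ preserves $\Delta$, we now have $f(\Lambda)\subseteq O^*L_\Theta$, where $O^*=O(\{\Delta\},\{\Theta_1,\dots,\Theta_k\})$ is admissible. The nonempty proper block set $\Delta$ lies in no $\Theta_i$, so $\Delta\notin\mathcal I$. Hence $O^*\ne O$, and the induction hypothesis applies.

*(D3) $k=2$ and $X=\emptyset$.* For $(a,b)\in A_{\Theta_1'}\times A_{\Theta_2'}$, let $\phi_{a,b}$ act as $\mathrm{ad}_a$ on $G_1$ and as $\mathrm{ad}_b$ on $G_2$. By (DW1) and (DW3), the homomorphism $(a,b)\mapsto[\phi_{a,b}]$ maps onto $O$. It is injective, because an element normalising both $G_1$ and $G_2$ is trivial. We have
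$$\ell\phi_{a,b}\ell^{-1}=\phi_{\ell(a),\ell(b)}\quad(\ell\in L_\Theta),\qquad \sigma_N(\phi_{a,b})=\phi_{\delta_N(a),\delta_N(b)}. \tag{4}$$
Also $O\cap L_\Theta=1$, by the action on homology. So $f$ is given by a homomorphism to $L_\Theta$ and a pair of cocycles with values in $A_{\Theta_1'}$ and $A_{\Theta_2'}$. Apply Lemma 3.2 to both, and take the product of the two resulting integers $N$. This moves $f$ into $L_\Theta$.

*(D4) $k=1$ and $X=\{t\}$.* The vertex $t$ is not adjacent to any vertex of $\Theta_1$, so (2) and Lemma 2.1 give $h(t)=0$. For $a,b\in G_1$, let $\phi_{a,b}$ fix $G_1$ pointwise and send $t$ to $a^{-1}tb$. This defines a homomorphism $G_1\times G_1\to O$ with kernel $\{(z,z):z\in Z(G_1)\}$. Its image $M$ is therefore identified with $A_{\Theta_1'}\times A_{\Theta_1}$.

The group $M$ contains all transvections and partial conjugations in $O$, and it is normalised by $\epsilon_t$. So it has index at most 2 in $O$. The formulas (4) hold again, using $h(t)=0$. Also $M\cap L_\Theta=1$, since $M$ acts trivially on $H_1(G_1)$. Pass to a finite-index subgroup mapping into $M\rtimes L_\Theta$, and conclude as in (D3). ∎

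## 6. Proof of Theorem A

**Lemma 6.1.** *For $\mathbb K=\mathbb Q$ or $\mathbb R$, there is an embedding $\mathrm{Aut}(A)\to\mathrm{Aut}(A^{\mathbb K})$ that sends each automorphism to an extension of it. It induces an embedding $\mathrm{Out}(A)\to\mathrm{Out}(A^{\mathbb K})$. The map $\delta_N$ extends to an automorphism of $A^{\mathbb K}$, and $\sigma_N(\phi)=\delta_N\phi\delta_N^{-1}$ for $\phi\in\mathrm{Aut}^0(A)$.*

*Proof.* A clique of vertices with $h>0$ spans a $\mathbb K$-vector space in $A^{\mathbb K}$. Call an automorphism *regular* if it and its inverse map each such space into such a space by a linear map, followed by a conjugation. The regular automorphisms form a group containing the inner automorphisms.

Graph symmetries, standard generators and $\delta_N$ extend to regular automorphisms by the evident formulas. For $\tau_{u,x}$ with $h(u)>0$, the formula is $u^t\mapsto u^tx^t$. It is valid and regular because $\operatorname{st}(u)\subseteq\operatorname{st}(x)$ and $h(x)>0$, by Lemma 2.1.

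Suppose a regular automorphism fixes $A$ pointwise, and let $h(v)>0$. The automorphism sends $v^t$ to $g\xi^tg^{-1}$, for some $g$ and some vector $\xi$ with $g\xi g^{-1}=v$. Abelianising gives $\xi=v$. Then $g$ centralises $v$, so it is supported in $\operatorname{st}(v)$ and centralises every $v^t$. Thus regular automorphisms are determined by their restrictions to $A$. This proves everything except injectivity on $\mathrm{Out}(A)$.

For that, suppose $g\in A^{\mathbb K}$ normalises $A$. Let $w^t$ be a syllable in a reduced expression for $g$, with $w$ not central, and choose $v\notin\operatorname{st}(w)$. Write $g=g'g''$, where $g''$ is a maximal suffix supported in $\operatorname{st}(v)$. Then $g'vg'^{-1}$ is a reduced expression for $gvg^{-1}\in A$, and it contains the syllable $w^t$. So $t\in\mathbb Z$. Hence $g\in A\cdot Z(A^{\mathbb K})$, and $g$ induces an inner automorphism of $A$. ∎

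The *level-3 subgroup* of $\mathrm{Aut}(A)$ or $\mathrm{Out}(A)$ is the kernel of the action on $H_1(A;\mathbb Z/3)$. For $\mathrm{Out}(F_n)$, the next lemma was proved by Guerch [Gu]. Our argument uses central filtrations, in the spirit of Bass and Lubotzky [BL].

**Lemma 6.2.** *If $a,b$ lie in the level-3 subgroup of $\mathrm{Aut}(A)$ or $\mathrm{Out}(A)$, and $a^m=b^m$ for some $m\ge1$, then $a=b$.*

*Proof.* The 3-adic logarithm is injective on $I+3M_n(\mathbb Z_3)$, so $a$ and $b$ agree on $H_1(A)$. Write $a=\kappa b$, where $\kappa$ lies in the Torelli subgroup $\mathcal T$, the kernel of the action on $H_1(A)$.

Let $\Omega\le\mathbb C^\times$ be generated by the eigenvalues of $b$ on $H_1(A)$. Every element of $\Omega$ has the form $1+3\alpha$ with $\alpha$ an algebraic integer. If it is a root of unity, then all conjugates of $\alpha$ have modulus at most $2/3$, so $\alpha=0$. Thus $\Omega$ is torsion-free.

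We use two facts from [Wa, §4]. First, $\mathcal T$ is residually torsion-free nilpotent (see also [To]). Second, the Johnson homomorphism embeds the abelianisation of the Torelli subgroup of $\mathrm{Aut}(A)$ in $\mathrm{Hom}(H_1(A),\gamma_2A/\gamma_3A)$. This embedding is equivariant, and $\gamma_2A/\gamma_3A$ is a quotient of $\bigwedge^2H_1(A)$. So in both the Aut and Out cases, the eigenvalues of conjugation by $b$ on $H_1(\mathcal T;\mathbb Q)$ lie in $\Omega$.

Let $(\mathcal T_c)$ be the rational lower central series of $\mathcal T$. It has trivial intersection and torsion-free abelian quotients. The space $V_c=(\mathcal T_c/\mathcal T_{c+1})\otimes\mathbb Q$ is an equivariant quotient of $H_1(\mathcal T;\mathbb Q)^{\otimes c}$, so the eigenvalues of $b$ on $V_c$ lie in $\Omega$.

If $\kappa\ne1$, it determines a nonzero vector $\bar\kappa$ in some $V_c$. Expanding $(\kappa b)^m=b^m$ gives
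$$(1+b+\dots+b^{m-1})\bar\kappa=0 .$$
Then $b$ has a nontrivial root of unity as an eigenvalue on $V_c$, a contradiction. ∎

**The linear part.** We first check that the level-3 subgroup lies in $\mathrm{Out}^0(A)$. Write one of its elements as $\gamma\phi$, with $\gamma$ a graph symmetry and $\phi\in\mathrm{Out}^0(A)$. Modulo 3, the matrix of $\gamma$ equals that of the triangular element $\phi^{-1}$. So $v\le\gamma(v)$ for all $v$. As $\gamma$ has finite order, also $\gamma(v)\le v$. By (DW4), $\gamma\in\mathrm{Out}^0(A)$.

By Lemma 2.1, a block with at least two vertices is a full equivalence class of the preorder $\le$. So taking $B\times B$ submatrices defines a homomorphic retraction
$$\pi:\mathrm{Out}^0(A)\to\prod_{|B|\ge2}\mathrm{GL}(A_B).$$
It maps the level-3 subgroup into $L$, because the determinants are $1$ modulo 3. The linear part of $f$ is $\rho=\pi\circ f|_{\Lambda_0}$.

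On homology, $\sigma_N$ multiplies the $(v,u)$ matrix entry by $N^{h(v)-h(u)}$. For a triangular element, this factor is an integer whenever the entry is nonzero. Hence $\pi\sigma_N=\pi$, and $\sigma_N$ preserves the level-3 subgroup.

*Proof of Theorem A.* Apply Proposition 5.1 to $f|_{\Lambda_0}$, with $\Theta=\Gamma$ and $O=\mathrm{Out}^0(A)$. We obtain $N\ge1$ and $\Psi\in\mathrm{Out}^0(A)$ such that the homomorphism
$$f':\Lambda_0\to\mathrm{Out}^0(A),\qquad f'(\lambda)=\Psi\,\sigma_N(f(\lambda))\,\Psi^{-1},$$
maps a finite-index subgroup $\Lambda_1\le\Lambda_0$ into $L$. Replacing $\Psi$ by $\pi(\Psi)^{-1}\Psi$, we may assume $\pi(\Psi)=1$. Then $f'=\pi f'=\rho$ on $\Lambda_1$.

Each $\lambda\in\Lambda_0$ has a positive power in $\Lambda_1$, and both $f'(\lambda)$ and $\rho(\lambda)$ lie in the level-3 subgroup. By Lemma 6.2, $f'=\rho$ on all of $\Lambda_0$. If $\psi$ represents $\Psi$, the defining equation of $\sigma_N$ now gives
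$$\psi\delta_N\circ f(\lambda)=\rho(\lambda)\circ\psi\delta_N$$
up to inner automorphisms. By Lemma 6.1, $\iota=\psi\delta_N$ conjugates $f|_{\Lambda_0}$ to $\rho$ in both $\mathrm{Out}(A^{\mathbb Q})$ and $\mathrm{Out}(A^{\mathbb R})$.

Now let $f$ take values in $\mathrm{Aut}(A)$. By the outer case, after applying some $\sigma_N$ and conjugating in $\mathrm{Aut}^0(A)$, the image of $\Lambda_0$ lies in
$$\mathrm{Inn}(A)L=A_{\Gamma-Z}\rtimes L,$$
where $Z$ is the set of central vertices. By (1) and Lemma 3.2, a further move takes a finite-index subgroup into $L$. The two preceding paragraphs then apply verbatim in $\mathrm{Aut}(A)$. ∎

## 7. Sharpness and consequences

*Proof of Theorem B.* One direction is Theorem A. Conversely, suppose the stated property holds, and let $\Lambda'\le\Lambda$ have finite index. For an edgeless graph we have $A^{\mathbb Q}=A$ and $L=1$, so (R1) holds.

For (R2), let $\Lambda'$ act on $\mathbb Z^n$, and let $c:\Lambda'\to\mathbb Q^n$ be a cocycle. Since $\Lambda'$ is finitely generated, we may scale $c$ so that it takes values in $\mathbb Z^n$. Take $A=\mathbb Z^n\times F(s,t)$. Then $A^{\mathbb Q}=\mathbb Q^n\times F(s,t)$ and $L=\mathrm{SL}_n(\mathbb Z)$. Let $f(\lambda)$ act as given on $\mathbb Z^n$, fix $s$, and send $t$ to $t\,c(\lambda)$.

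By assumption, the image of some finite-index subgroup $\Lambda''\le\Lambda'$ is conjugate into $L$. The centre $\mathbb Q^n$ is characteristic. So the $\Lambda''$-fixed vectors in $H_1(A^{\mathbb Q})=\mathbb Q^n\oplus\mathbb Z^2$ project onto $\mathbb Z^2$. In particular $t+\xi$ is fixed for some $\xi\in\mathbb Q^n$, which means that $c(\lambda)=\xi-\lambda\xi$ on $\Lambda''$. Restriction to a finite-index subgroup is injective on cohomology with coefficients in $\mathbb Q^n$, so $c$ is a coboundary. ∎

**Example 7.1.** In this construction, let $\Lambda'$ be the level-3 congruence subgroup of $\mathrm{SL}_n(\mathbb Z)$, $n\ge3$, and let $c(\lambda)=(e_1-\lambda e_1)/3$. If the image of a finite-index subgroup were conjugate into $L$ inside $\mathrm{Out}(A)$, the same argument would give $\xi\in\mathbb Z^n$. But finite-index subgroups fix no nonzero vector, so the only solution is $\xi=e_1/3$. Thus $\delta_N$ cannot be omitted from Theorem A, even on smaller finite-index subgroups.

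*Proof of Corollary C.* (1) We use Margulis superrigidity in the form given in [Mo, §16.1]. Every representation $\Lambda_0\to\mathrm{GL}_d(\mathbb R)$ agrees on a finite-index subgroup with a continuous representation of $\mathbf G$, modulo a compact subgroup centralising the image of $\mathbf G$. For finite-index subgroups of $\mathrm{SL}_n(\mathbb Z)$, $n\ge3$, the compact subgroup can be taken trivial. Apply this to each block of $\rho$, and use $\iota f\iota^{-1}=\rho$ on $\Lambda_0$.

(2) Replacing $\lambda$ by $\lambda^m$ raises both quantities to the $m$-th power, so we may assume $\lambda\in\Lambda_0$. The map $\delta_N$ sends cyclically reduced words to cyclically reduced words, and $\psi$ is bi-Lipschitz. So there is a constant $C_1$ with $\|g\|\le C_1\|\iota(g)\|$ for all $g\in A$. Therefore
$$\|f(\lambda)^n(g)\|\le C_1\|\rho(\lambda)^n(\iota(g))\|\le C_2(g)\,|\rho(\lambda)^n|,$$
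where $|\cdot|$ is a matrix norm on $H_1(A;\mathbb R)$. The last inequality holds because $\rho(\lambda)$ acts linearly on each $A_B$.

The growth rate is thus at most the spectral radius of $\rho(\lambda)$. This equals the spectral radius of $f(\lambda)$, because $\iota$ is an isomorphism on rational homology. The reverse inequality follows by abelianising. ∎
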